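\documentclass[12pt]{article}
\title{The spectrum of the Sine$_\beta$ operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\Sineop}{\mathtt{Sine}_{\beta}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Valk\'o and Vir\'ag that the Dirac operator built from hyperbolic Brownian motion in logarithmic time is self-adjoint and has the $\Sineb$ process as its spectrum.

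When the operator is cut off at a finite time, its eigenvalue count is the winding number of the Brownian carousel, rounded at a random threshold. The winding number tends to an integer, and the law of the threshold does not depend on the cutoff. These two facts identify the spectrum for all $\beta>0$ at once. The proof needs neither Weyl's theory of singular endpoints nor the phase transition of the carousel at $\beta=2$.
\end{abstract}

\section{Introduction}

\subsubsection*{The $\Sineb$ process}

The eigenvalues of a large random matrix, seen on the scale of their spacing, often have a point process limit. In the bulk of the Gaussian $\beta$-ensemble this limit is the $\Sineb$ process of \cite{VV09}, which is defined as follows.

Let $Z$ be a complex Brownian motion with independent standard real and imaginary parts. The winding angles $\alpha_\lambda$, $\lambda\in\R$, of the Brownian carousel solve the stochastic sine equation
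\begin{equation}\label{sse}
d\alpha_\lambda=\lambda f_\beta\,dt+\Re\left[(e^{-i\alpha_\lambda}-1)\,dZ\right],\qquad \alpha_\lambda(0)=0,\qquad f_\beta(t)=\tfrac{\beta}{4}e^{-\beta t/4}.
\end{equation}
For each $\lambda$ the limit
\begin{equation}\label{N}
N(\lambda)=\frac1{2\pi}\lim_{t\to\infty}\alpha_\lambda(t)
\end{equation}
exists and is an integer a.s.\ (see Lemma \ref{l:sde}). The $\Sineb$ process is the point process whose counting function is the right-continuous version of $N$. Here the counting function is the number of points in $(0,\lambda]$ for $\lambda\ge0$, and minus the number of points in $(\lambda,0]$ for $\lambda<0$.

Theorem 1 of \cite{VV09} says that this process is the bulk limit: if $\Lambda_n$ has joint density proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^\beta e^{-\frac\beta4\sum_j\lambda_j^2}$ on $\R^n$ and $|E|<2$, then $\sqrt{(4-E^2)n}\,(\Lambda_n-\sqrt nE)\Rightarrow\Sineb$. Starting from this description, \cite{VV17} showed that $\Sineb$ is the spectrum of a self-adjoint differential operator. We give a simpler proof of their theorem from the same starting point.

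\subsubsection*{The operator}

Let $0<T\le\infty$ and $q\in\R$. Let $x$, $y>0$ and $f>0$ be continuous real functions on $[0,T)$, so that $x+iy$ is a path in the upper half plane. The associated Dirac operator is
\begin{equation}\label{tau}
\tau v=R^{-1}Jv',\qquad J=\mat0{-1}10,\qquad R=\frac{f}{2y}X^\top X,\qquad X=\mat1{-x}0y .
\end{equation}
It acts in the Hilbert space $L^2_R=L^2_R[0,T)$ of $\R^2$-valued functions with inner product $\langle v,w\rangle=\int_0^Tv^\top Rw\,dt$. The boundary points $\infty$ and $q$ of the half plane are represented by
\[
u_0=(1,0)^\top,\qquad u_1=(-q,-1)^\top,\qquad\text{so that}\quad u_0^\top Ju_1=1.
\]
The domain of $\tau$ consists of the locally absolutely continuous functions $v$ on $[0,T)$ with
\begin{equation}\label{dom}
v\in L^2_R,\qquad \tau v\in L^2_R,\qquad v(0)^\top Ju_0=0,\qquad \lim_{t\uparrow T}v(t)^\top Ju_1=0.
\end{equation}
The operator is called {\bf limit circle} if $L^2_R$ contains all constant functions, and {\bf limit point} otherwise.

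Standard hyperbolic Brownian motion is the solution of $d\cB=\Im\cB\,dZ$ with $\cB(0)=i$, namely
\begin{equation}\label{hbm}
\Im\cB(t)=e^{\Im Z(t)-t/2},\qquad \Re\cB(t)=\int_0^t\Im\cB\;d\Re Z .
\end{equation}
The operator $\Sineop$ is given by \eqref{tau} and \eqref{dom} with
\[
T=1,\qquad f=1,\qquad x(t)+iy(t)=\cB\big(-\tfrac4\beta\log(1-t)\big),\qquad q=\lim_{t\to\infty}\Re\cB(t).
\]
The following is Theorem 1 of \cite{VV17}, in the precise form given by their Theorems 25 and 26.

\begin{theorem}\label{t:main}
Fix $\beta>0$. With probability one the following hold.
\begin{enumerate}[(a)]
\item The limit $q$ exists, $u_1\in L^2_R$, and $\Sineop$ is self-adjoint with a Hilbert-Schmidt inverse.
\item The operator is limit circle if $\beta>2$ and limit point if $\beta\le2$. In the second case, omitting the last condition in \eqref{dom} does not change the domain.
\item The spectrum of $\Sineop$ consists of simple eigenvalues, and its counting function is the right-continuous version of $N$. Thus the spectrum is the $\Sineb$ process.
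\end{enumerate}
\end{theorem}

\subsubsection*{Counting by rounding}

Stop $\cB$ at a finite time $T$, but keep the boundary condition $q$. The eigenvalues of the truncated operator are the solutions $\lambda$ of
\[
\alpha_\lambda(T)\in\theta_T+2\pi\Z,
\]
where $\theta_T\in(0,2\pi)$ is the hyperbolic angle at $\cB(T)$ between $\infty$ and $q$. So the signed number of eigenvalues between $0$ and $\lambda$ is $\alpha_\lambda(T)/2\pi$, rounded up or down according to the threshold $\theta_T$. For large $T$ the number being rounded is close to the integer $N(\lambda)$. Rounding can give a different integer only if $\theta_T$ is close to $0$ or $2\pi$. This is unlikely, because the law of $\theta_T$ does not depend on $T$.

\subsubsection*{Earlier work}

Theorem \ref{t:main} was announced in \cite{V14}. The proof in \cite{VV17} takes self-adjointness and spectral approximation from \cite{Weidmann} and \cite{SW}, and then has three stages. It determines the behavior of the phase function at the singular endpoint, separately in the limit circle and limit point cases (Theorem 12 there). It converts the eigenvalue count into the number of times a moving boundary point passes $q$ (Proposition 14). Finally, it compares this number with $N(\lambda)$ by deciding from which side $\alpha_\lambda$ approaches its limit (Theorem 26). For $\beta\le2$ the last stage rests on the phase transition theorem of \citet[Theorem 7]{VV09}, which has its own diffusion analysis.

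The rounding argument replaces all three stages and the phase transition theorem. We prove the remaining operator theory directly. Beyond linear ODEs, the tools are the spectral theorem and the min-max principle for compact operators, It\^o's formula, and basic properties of Brownian motion and continuous martingales.

Several ingredients are borrowed. The Green kernel and the monotonicity of the phase are classical, see \cite{Weidmann}. The Hilbert-Schmidt criterion, the truncation with unchanged boundary conditions, and the computation in part (b) appear in \cite{VV17}. Lemma \ref{l:sde} is a half-plane version of arguments in Section 2 of \cite{VV09}. Counting eigenvalues by comparing a phase with a random boundary angle is an idea used for finite matrices in that paper and in \cite{KS}. Our contribution is to apply it to the truncations of the limiting operator, where the stationarity of $\theta_T$ makes the endpoint analysis unnecessary.

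Among later works, \cite{VV20} obtain $\Sineop$ as a limit of operators for the circular $\beta$-ensemble. Together with the equality of the circular and Gaussian limits, due to \cite{Nakano}, this offers another route to the law of the spectrum, through heat kernel bounds and a path coupling. \cite{LV} extend the operator limit and the SDE descriptions of the spectrum to the circular Jacobi ensemble.

\section{Dirac operators}\label{s:dirac}

This section and the next are deterministic. We fix $q\in\R$ and continuous functions $x$, $y>0$, $f>0$ on $[0,\infty)$. For $0<T\le\infty$ we write $\tau_T$ for the operator \eqref{tau} on $[0,T)$ with domain \eqref{dom}. Set
\[
a=u_0^\top Ru_0=\frac f{2y},\qquad c=u_1^\top Ru_1=f\,\frac{(q-x)^2+y^2}{2y}.
\]
We will use the condition
\begin{equation}\label{cond}
\int_0^T\Big(1+\int_0^ta(s)\,ds\Big)\,c(t)\,dt<\infty,
\end{equation}
which holds automatically when $T$ is finite.

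\subsection{The inverse operator}

\begin{proposition}\label{p:inverse}
Assume \eqref{cond}. Then $u_1\in L^2_R$, the operator $\tau_T$ is self-adjoint, and its inverse is the Hilbert-Schmidt operator
\begin{equation}\label{K}
K_Tg(s)=u_0\int_s^Tu_1^\top Rg\,dt+u_1\int_0^su_0^\top Rg\,dt.
\end{equation}
If $u_0\notin L^2_R$, then the last condition in \eqref{dom} follows from the others.
\end{proposition}

\begin{proof}
By \eqref{cond} we have $\int_0^Tc\,dt<\infty$, that is, $u_1\in L^2_R$. So for $g\in L^2_R$ the integrals in \eqref{K} converge absolutely by the Cauchy-Schwarz inequality. The unitary map $g\mapsto R^{1/2}g$ from $L^2_R$ to the unweighted space $L^2$ turns $K_T$ into the integral operator with kernel
\[
k(s,t)=R(s)^{1/2}\left(u_0u_1^\top\ind(s<t)+u_1u_0^\top\ind(s>t)\right)R(t)^{1/2}.
\]
We have $k(s,t)^\top=k(t,s)$, and the squared $L^2$ norm of $k$ is $2\int_0^T\int_0^ta(s)c(t)\,ds\,dt<\infty$. Hence $K_T$ is a self-adjoint Hilbert-Schmidt operator on $L^2_R$.

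Let $v=K_Tg$. Then $v$ is locally absolutely continuous, and $J(u_1u_0^\top-u_0u_1^\top)=I$ gives $Jv'=Rg$. The vector $v(0)$ is a multiple of $u_0$, and $v(s)^\top Ju_1=\int_s^Tu_1^\top Rg\,dt\to0$ as $s\uparrow T$. Thus $v\in\dom\tau_T$ and $\tau v=g$.

Conversely, let $v$ be locally absolutely continuous and satisfy the first three conditions in \eqref{dom}. The function $w=v-K_T\tau v$ lies in $L^2_R$, has zero derivative, and satisfies $w(0)^\top Ju_0=0$. So $w=\kappa u_0$ for a constant $\kappa$. If $v$ satisfies the last condition in \eqref{dom}, then $\kappa=\lim_{t\uparrow T}w(t)^\top Ju_1=0$. If $u_0\notin L^2_R$, then $\kappa=0$ as well. In both cases $v=K_T\tau v\in\dom\tau_T$.

We have shown that $K_T$ is a bijection from $L^2_R$ onto $\dom\tau_T$ with inverse $\tau_T$. By the spectral theorem, the inverse of an injective self-adjoint operator is densely defined and self-adjoint.
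\end{proof}

\subsection{Truncation}

Under \eqref{cond} the inverse of $\tau_T$ is compact, so the spectrum of $\tau_T$ is a locally finite set of nonzero real eigenvalues. They are simple, because an eigenfunction is determined by its initial value, which is a multiple of $u_0$. For $\lambda\in\R$ let $n_T(\lambda)$ be the number of eigenvalues of $\tau_T$ strictly between $0$ and $\lambda$.

\begin{lemma}\label{l:trunc}
Assume \eqref{cond} for $T=\infty$, and fix $\lambda\in\R$. Then $n_T(\lambda)=n_\infty(\lambda)$ for all large $T$.
\end{lemma}

\begin{proof}
View $L^2_R[0,T)$ as a subspace of $L^2_R[0,\infty)$ by extending functions by zero. By \eqref{K}, the bounded symmetric form
\[
Q(g,h)=\lambda\langle g,K_\infty h\rangle-\langle g,h\rangle
\]
restricts on this subspace to the form of $\lambda K_T-I$. A number $\mu\neq0$ lies strictly between $0$ and $\lambda$ exactly when $\lambda/\mu>1$. So by the min-max principle, for every $T\le\infty$ the count $n_T(\lambda)$ is the largest dimension of a subspace of $L^2_R[0,T)$ on which $Q$ is positive definite. In particular $n_T(\lambda)\le n_\infty(\lambda)$.

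Now take $n_\infty(\lambda)$ functions $g_j$ for which the matrix $Q(g_j,g_k)$ is positive definite. The matrices $Q(g_j\ind_{[0,T)},g_k\ind_{[0,T)})$ converge to it, so they are positive definite for large $T$. For such $T$ we get $n_T(\lambda)\ge n_\infty(\lambda)$.
\end{proof}

\section{Oscillation theory on a finite interval}\label{s:osc}

For $\lambda\in\R$ let $v=(v_1,v_2)^\top$ solve the linear equation
\begin{equation}\label{ode}
Jv'=\lambda Rv,\qquad v(0)=u_0
\end{equation}
on $[0,\infty)$. The solution never vanishes, is continuous in $(\lambda,t)$, and is smooth in $\lambda$. Put
\begin{equation}\label{F}
F=(1,-i)Xv=v_1-(x+iy)v_2 .
\end{equation}
At each time the map $v\mapsto F$ is a real linear bijection from $\R^2$ to $\CC$, so $F\ne0$. Also, $F=1$ when $t=0$ or $\lambda=0$. We define the {\bf phase} and the {\bf boundary angle} by
\begin{equation}\label{angles}
\alpha_\lambda(t)=2\arg F,\qquad \theta_t=2\arg\big(x(t)+iy(t)-q\big)\in(0,2\pi).
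\end{equation}
For the phase we take the branch that is continuous in $(\lambda,t)$ and vanishes when $t=0$ or $\lambda=0$. The phase does not depend on $q$. Lemma \ref{l:sde} will show that the notation agrees with \eqref{sse}.

\begin{lemma}\label{l:osc}
Let $0<T<\infty$. Then $\lambda\mapsto\alpha_\lambda(T)$ is strictly increasing, and $n_T(\lambda)$ is the number of points of $\theta_T+2\pi\Z$ strictly between $0$ and $\alpha_\lambda(T)$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative in $\lambda$. From \eqref{ode} we get
\[
(v^\top J\dot v)'=-(Jv')^\top\dot v+v^\top(Rv+\lambda R\dot v)=v^\top Rv .
\]
Since $\dot v(0)=0$ and $\Im(\bar F\dot F)=y\,v^\top J\dot v$, it follows that
\[
\partial_\lambda\alpha_\lambda(T)=\frac{2y(T)}{|F(T)|^2}\int_0^Tv^\top Rv\,dt>0 .
\]
As $R$ is continuous on $[0,T]$, the number $\lambda$ is an eigenvalue of $\tau_T$ exactly when $v(T)$ is parallel to $u_1$. The map \eqref{F} sends $u_1$ to $x+iy-q$, so this happens exactly when $\alpha_\lambda(T)\in\theta_T+2\pi\Z$. The count follows because $\alpha_\lambda(T)$ is continuous and strictly increasing in $\lambda$, with $\alpha_0(T)=0$.
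\end{proof}

\section{The Brownian carousel operator}\label{s:brown}

From now on we take $x+iy=\cB$, $f=f_\beta$ and $q=\lim_{t\to\infty}x(t)$. The substitution $s=-\frac4\beta\log(1-t)$ maps $[0,1)$ onto $[0,\infty)$ and has $dt=f_\beta(s)\,ds$. It therefore defines a unitary map that takes $\Sineop$ to $\tau_\infty$, and preserves constant functions and each condition in \eqref{dom}. So it is enough to prove Theorem \ref{t:main} for $\tau_\infty$.

\subsection{Self-adjointness}

\begin{proof}[Proof of Theorem \ref{t:main} (a) and (b)]
We condition on the path $y$, which is independent of $\Re Z$. Since $\Im Z(t)/t\to0$ a.s., we have $y(t)=e^{-t/2+o(t)}$. Here and below the $o(t)$ terms depend only on $y$. Given $y$, the process $x$ is an $L^2$-bounded martingale by \eqref{hbm}. Hence $q$ exists a.s., and
\[
E\left[(q-x(t))^2\mid y\right]=\int_t^\infty y(s)^2\,ds=e^{-t+o(t)} .
\]
Using also $\int_0^\infty f\,dt=1$, we get
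\[
E[c(t)\mid y]=f(t)\,e^{-t/2+o(t)},\qquad 1+\int_0^ta\,ds\le1+\max_{s\le t}\frac1{y(s)}=e^{t/2+o(t)} .
\]
So for $T=\infty$ the conditional expectation of the integral in \eqref{cond} is at most $\int_0^\infty f(t)e^{o(t)}dt$, which is finite. Thus \eqref{cond} holds a.s., and Proposition \ref{p:inverse} gives (a).

Since $u_1\in L^2_R$, the operator is limit circle exactly when
\[
\|u_0\|^2=\int_0^\infty a\,dt=\frac\beta8\int_0^\infty e^{(\frac12-\frac\beta4)t-\Im Z(t)}\,dt
\]
is finite. For $\beta>2$ this holds a.s. For $\beta\le2$ the last integral is at least the total time that $\Im Z$ spends below zero, which is a.s.\ infinite. The statement about the domain follows from Proposition \ref{p:inverse}.
\end{proof}

\subsection{The phase}

\begin{lemma}\label{l:sde}
For each $\lambda\in\R$ the phase defined in \eqref{angles} is the unique solution of \eqref{sse}. It converges a.s.\ to $2\pi N(\lambda)$, where $N(\lambda)$ is an integer with $\lambda N(\lambda)\ge0$.
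\end{lemma}

\begin{proof}
The solution $v$ of \eqref{ode} is continuously differentiable and adapted to the filtration of $Z$. The identity $XJX^\top=yJ$ gives $Xv'=-\frac{\lambda f}2JXv$. We also have $(1,-i)J=-i(1,-i)$ and $\Im F=-yv_2$. Therefore
\[
dF=(1,-i)Xv'\,dt-v_2\,d\cB=\frac{i\lambda f}2F\,dt+\Im F\,dZ .
\]
Since $(dZ)^2=0$, It\^o's formula for the continuous logarithm of $F$ has no second order term:
\[
d\log F=\frac{i\lambda f}2\,dt+\frac{1-e^{-i\alpha_\lambda}}{2i}\,dZ .
\]
Twice the imaginary part of this equation is \eqref{sse}. The coefficients of \eqref{sse} are Lipschitz, so its solution is unique.

By Lemma \ref{l:osc} we have $\lambda\alpha_\lambda\ge0$. The continuous local martingale $\alpha_\lambda(t)-\lambda\int_0^tf\,ds$ is therefore bounded on one side. Consequently it converges a.s., and its total quadratic variation $\int_0^\infty|e^{-i\alpha_\lambda}-1|^2dt$ is a.s.\ finite. So $\alpha_\lambda$ converges, and its limit lies in $2\pi\Z$.
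\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem \ref{t:main} (c)]
Section \ref{s:dirac} shows that the spectrum is a locally finite set of simple nonzero eigenvalues. It remains to count them. By \eqref{hbm}, for each finite $T$ the variable
\[
q_T=\frac{q-x(T)}{y(T)}=\int_T^\infty e^{\Im(Z(s)-Z(T))-(s-T)/2}\,d\Re Z(s)
\]
is obtained from the Brownian motion $Z(T+\cdot)-Z(T)$ in the same way as $q$ is obtained from $Z$. Hence the law of $\theta_T=2\arg(i-q_T)$ does not depend on $T$. The same is then true of
\[
\delta_T=\min(\theta_T,\,2\pi-\theta_T)>0 .
\]

Fix $\lambda\in\R$. Exactly $|N(\lambda)|$ points of $\theta_T+2\pi\Z$ lie between $0$ and $2\pi N(\lambda)$, and every point of $\theta_T+2\pi\Z$ is at distance at least $\delta_T$ from $2\pi N(\lambda)$. So by Lemma \ref{l:osc},
\[
|\alpha_\lambda(T)-2\pi N(\lambda)|<\delta_T\qquad\text{implies}\qquad n_T(\lambda)=|N(\lambda)| .
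\]
For every $\eps>0$ and $0<T<\infty$ this gives
\begin{align*}
P\big(n_\infty(\lambda)\ne|N(\lambda)|\big)\le{}& P\big(n_T(\lambda)\ne n_\infty(\lambda)\big)\\
&+P\big(|\alpha_\lambda(T)-2\pi N(\lambda)|\ge\eps\big)+P(\delta_0\le\eps).
\end{align*}
As $T\to\infty$, the first term on the right tends to zero by Lemma \ref{l:trunc}, and the second by Lemma \ref{l:sde}. The third tends to zero as $\eps\to0$. Hence with probability one
\[
N(\lambda)=\operatorname{sgn}(\lambda)\,n_\infty(\lambda)\qquad\text{for all rational }\lambda .
\]
Take limits from the right along the rationals. The left side becomes the right-continuous version of $N$. The right side becomes the counting function of the spectrum, since $0$ is not an eigenvalue.
\end{proof}

\end{document}
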